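\documentclass[a4paper, 12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}

\title{Common quartets of phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(k)$ be the least number of leaves which forces any $k$ unrooted binary
phylogenetic trees on the same leaf set to share a quartet. Snir and Yuster
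[Discrete Appl.\ Math., 2026] asked for this number. The best known bounds,
due to Currie et al., are a lower bound of order $3^{k/4}$ and a four-times
iterated exponential upper bound. We determine $h(k)$ to within a factor of
two by proving that
\[
	2^k + 2 \leq h(k) \leq 2^{k+1}.
\]
For caterpillars, the lower bound is the exact answer. We then show that the
growth changes abruptly at five leaves. For every fixed $m \geq 5$, the number
$M_k(m)$ of leaves which forces $k$ trees to have an $m$-leaf agreement
subtree satisfies $\lg\lg M_k(m) = k + (m/2 + O(1)) \lg k$.

\medskip
\noindent
MSC codes: 05C05, 05D10, 15A03, 92D15.
\end{abstract}

\section{Introduction}

A {\em common quartet} of a collection of binary phylogenetic trees is a set
of four leaves on which all the trees induce the same subtree. Bandelt and
Dress \cite{BD} observed that two trees on the same six leaves always have a
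common quartet. Snir and Yuster \cite{SY} showed that the corresponding
threshold for three trees lies between $10$ and $14$, and raised

\begin{problem}[Snir, Yuster \cite{SY}]
\label{problemSY}
What is the least number $h(k)$ such that any $k$ binary phylogenetic trees on
the same $h(k)$ leaves have a common quartet?
\end{problem}

Currie, Czabarka, Fischer, Simmons, Sz\'ekely, and Wicke \cite{CCF} recently
placed $h(k)$ between an exponential and a four-times iterated exponential
function of $k$. Their upper bound comes from hypergraph Ramsey numbers, and
it applies to common subtrees of any size.

Here we prove that $2^k + 2 \leq h(k) \leq 2^{k+1}$, which settles the order
of magnitude in Problem~\ref{problemSY}. The lower bound is an explicit family
of total orders. For the upper bound, we encode the $k$ trees in one real
matrix of rank at most $2^k$, in such a way that every four-cycle in its
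support is a common quartet. A rank bound of the kind proved for design
matrices \cite{BDWY, DSW} then forces a four-cycle. Afterwards we turn to
common subtrees with a fixed number $m \geq 5$ of leaves. There the
Erd\H{o}s--Szekeres theorem governs the answer, which is doubly exponential in
$k$.

\subsection{Notation and preliminaries}

We write $[n]$ for $\{1, \ldots, n\}$ and $\lg$ for the binary logarithm. A
{\em tree on $X$} is an unrooted tree with leaf set $X$ in which every other
vertex has degree three. It {\em displays} the quartet $ab|cd$ if some edge
separates the leaves $a, b$ from the leaves $c, d$. On any four distinct
leaves, it displays exactly one of $ab|cd$, $ac|bd$ and $ad|bc$. Trees on $X$
{\em agree} on $Z \subseteq X$ if they display the same quartets on $Z$.
Equivalently, they induce the same subtree on $Z$ once vertices of degree two
are suppressed \cite{BD}.

The {\em caterpillar} of a total order on $X$ is the tree on $X$ whose
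internal edges separate initial segments of the order from final segments. It
displays $ab|cd$ exactly when both $a$ and $b$ precede both $c$ and $d$, or
the other way round.

A {\em rooted binary tree} on $X$ is obtained by splitting $X$ into two
nonempty parts, and splitting the parts in the same way until only singletons
remain. The sets which arise are its {\em clades}. Suppressing the root gives
a tree on $X$, and every tree on $X$ can be obtained in this way. If a clade
contains $a, b$ and misses $c, d$, then the tree displays $ab|cd$.

\begin{definition}
For $m \geq 4$, let $M_k(m)$ be the least $n$ such that any $k$ trees on an
$n$-element set agree on some set of $m$ leaves. Thus $h(k) = M_k(4)$.
\end{definition}

The function $M_k(m)$ is nondecreasing in $m$. Since trees can be restricted
to subsets of their leaves, any $k$ trees on $n$ leaves which agree on no $m$
leaves show that $M_k(m) > n$.

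\subsection{Background}

Put $\tw_3(x) = 2^{2^{2^x}}$. For $k \geq 3$ and $m \geq 6$, Currie et al.\
\cite{CCF} proved that
\begin{equation}
\label{eqnOldM}
	M_k(m) \leq \tw_3\big( (k-1) 2^k m + O(\lg k) \big).
\end{equation}
They colour each set of four leaves by the list of trees which agree with the
first tree on it, and apply Ramsey's theorem. Taking $m = 6$, and using random
trees in the other direction, they obtain
\begin{equation}
\label{eqnOldH}
	8^{1/4} \, 3^{k/4} \leq h(k) \leq \tw_3\big( 6 (k-1) 2^k + O(\lg k) \big).
\end{equation}
For two trees, Markin \cite{Mar} showed that $M_2(m) = 2^{\Theta(m)}$.

We will use three classical theorems. The first is the duality theorem for the
assignment problem, in the case where the diagonal is forbidden.

\begin{theorem}[Egerv\'ary; see Chapter 17 of \cite{Sch}]
\label{theoremEgervary}
Let $X$ be a finite set with $|X| \geq 2$, and let $D(a,b)$ be a real number
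for all distinct $a, b \in X$. There are functions $f, g : X \to \mathbb{R}$
and a permutation $\pi$ of $X$ without fixed points such that
$f(a) + g(b) \geq D(a,b)$ for all $a \neq b$, with equality when $b = \pi(a)$.
\end{theorem}

\begin{theorem}[Sinkhorn, Knopp \cite{SK}]
\label{theoremSinkhorn}
Let $A$ be a nonzero nonnegative $n \times n$ matrix. Suppose that every
positive entry belongs to a set of $n$ positive entries with one in each row
and one in each column. Then the rows and columns of $A$ can be multiplied by
positive numbers so that all row sums and column sums become $1$.
\end{theorem}

The third is the monotone subsequence theorem applied $k-1$ times.

\begin{theorem}[Erd\H{o}s, Szekeres \cite{ES}]
\label{theoremES}
Given $k$ total orders on a set of $N^{2^{k-1}} + 1$ elements, there are $N+1$
elements on which each order equals either the first order or its reverse.
\end{theorem}

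\section{Common quartets}
\label{sectionQuartets}

We begin by solving Problem~\ref{problemSY} exactly for caterpillars. This
supplies the lower bound on $h(k)$.

\begin{theorem}
\label{theoremCaterpillar}
For every $k \geq 1$, there are $k$ caterpillars on $2^k + 1$ leaves with no
common quartet. Any $k$ caterpillars on $2^k + 2$ leaves have a common
quartet.
\end{theorem}

\begin{proof}
Let $X$ consist of the vectors in $\{-1, 1\}^k$ and the zero vector. Give the
elements of $X$ distinct nonnegative weights $w(x)$, with weight $0$ for the
zero vector. For each $i \in [k]$, the numbers $x_i w(x)$, $x \in X$, are
distinct. Let $T_i$ be the caterpillar of the order that they define on $X$.

Consider a quartet $ab|cd$, named so that $a$ is the lightest of its four
elements. Then $c$ and $d$ are distinct nonzero vectors, so $c_i = -d_i$ for
some $i$. The numbers $c_i w(c)$ and $d_i w(d)$ have opposite signs, and both
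exceed $a_i w(a)$ in absolute value. Hence $a$ lies between $c$ and $d$ in the
$i$-th order, and $T_i$ does not display $ab|cd$.

Now take any $k$ total orders on $2^k + 2$ elements. For each $i \in [k]$ we
find disjoint sets $A_i, B_i$ of size $2^{k-i} + 1$ such that, in each of the
first $i$ orders, one of the two sets entirely precedes the other. Let $A_1$
and $B_1$ be the two halves of the first order. If $i < k$, then $A_i$ and
$B_i$ have odd size. We may assume that the median of $A_i$ precedes the
median of $B_i$ in the next order. Let $A_{i+1}$ be the part of $A_i$ up to
its median and $B_{i+1}$ the part of $B_i$ from its median onwards, the
medians included. The pairs $A_k$ and $B_k$ form a common quartet.
\end{proof}

General trees require two lemmas. The first says that a tree metric records
the orders of magnitude of the entries of a matrix of rank two. This is known
from the description of the tropical Grassmannian of lines by Speyer and
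Sturmfels \cite{SS}. We include a proof of the form that we need.

\begin{lemma}
\label{lemmaLift}
Let $T$ be a tree on $X$ with positive edge lengths, where $|X| \geq 3$, and
let $D_T$ be its distance function. There are real $X \times X$ matrices
$K_\eps$, $\eps > 0$, with zero diagonal and rank at most $2$, such that
$\eps^{D_T(a,b)} K_\eps(a,b)$ has a finite nonzero limit as $\eps \to 0$ for
all $a \neq b$.
\end{lemma}

\begin{proof}
Root $T$ at an internal vertex and let $t(u)$ be the distance of $u$ from the
root. Give the children of each vertex distinct integer labels. If $u$ is a
proper ancestor of the leaf $a$, let $\lambda_u(a)$ be the label of the child
of $u$ which leads to $a$. Summing over these ancestors, define
\[
	x_a = \sum_u \lambda_u(a) \, \eps^{2t(u)}
	\qquad \text{and} \qquad
	K_\eps(a,b) = \eps^{-t(a)-t(b)} (x_a - x_b).
\]
The matrix $K_\eps$ has zero diagonal and is the difference of two matrices of
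rank at most one.

Let $v$ be the lowest common ancestor of distinct leaves $a$ and $b$. In
$x_a - x_b$, the terms from vertices above $v$ cancel, and those from vertices
below $v$ are $o(\eps^{2t(v)})$. Since $D_T(a,b) = t(a) + t(b) - 2t(v)$, the
limit in question is $\lambda_v(a) - \lambda_v(b) \neq 0$.
\end{proof}

A {\em four-cycle} in a matrix is a choice of two rows and two columns which
meet in four nonzero entries. The second lemma is a variant of the rank bounds
for design matrices of Barak, Dvir, Wigderson, and Yehudayoff \cite{BDWY} and
of Dvir, Saraf, and Wigderson \cite{DSW}. The proof follows their scaling
method.

\begin{lemma}
\label{lemmaRank}
If a real $n \times n$ matrix $W$ has no zero on its diagonal and has no
four-cycle, then $\rank W > n/2$.
\end{lemma}

\begin{proof}
Form the digraph with an arc from $a$ to $c$ whenever $W(a,c) \neq 0$. Listing
its strong components in a topological order puts $W$ in block triangular
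form. The rank of $W$ is at least the sum of the ranks of the diagonal blocks,
and each of these blocks satisfies the hypothesis. So we may assume that the
digraph is strongly connected.

Every arc now lies on a directed cycle, and the loops at the remaining
vertices extend this cycle to a permutation. Thus
Theorem~\ref{theoremSinkhorn} applies to the matrix with entries $W(a,c)^2$.
Scaling changes neither the rank nor the support of $W$, so we may assume that
all rows and columns of $W$ are unit vectors.

Let $G = W W^{\mathsf T}$. Its diagonal entries are $1$. For $a \neq b$, the
sum $G(a,b) = \sum_c W(a,c) W(b,c)$ has at most one nonzero term, because $W$
has no four-cycle. Therefore
\[
	\sum_{a \neq b} G(a,b)^2
	= \sum_c \sum_{a \neq b} W(a,c)^2 \, W(b,c)^2
	= \sum_c \Big( 1 - \sum_a W(a,c)^4 \Big) < n.
\]
So $\tr G = n$ and $\tr G^2 < 2n$. The Cauchy--Schwarz inequality for the
nonzero eigenvalues of $G$ gives
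$\rank W = \rank G \geq (\tr G)^2 / \tr G^2 > n/2$.
\end{proof}

We can now replace (\ref{eqnOldH}) by

\begin{theorem}
\label{theoremQuartet}
For every $k \geq 1$,
\[
	2^k + 2 \leq h(k) \leq 2^{k+1}.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{theoremCaterpillar}. For the upper
bound, let $T_1, \ldots, T_k$ be trees on a set $X$ of size $2^{k+1}$. Assign
positive lengths to their edges so that the lengths of all the edges of all
the trees are linearly independent over $\mathbb{Q}$. Put
$D = D_{T_1} + \cdots + D_{T_k}$, and choose $f$, $g$ and $\pi$ for $D$ by
Theorem~\ref{theoremEgervary}. Let $K^{i}_\eps$ be the matrices given by
Lemma~\ref{lemmaLift} for $T_i$, and define
\[
	W(a,b) = \lim_{\eps \to 0} \; \eps^{f(a) + g(b)}
	\prod_{i=1}^k K^{i}_\eps(a,b).
\]
The diagonal of $W$ is zero. For $a \neq b$, the expression under the limit is
$\eps^{f(a) + g(b) - D(a,b)}$ times a quantity with a finite nonzero limit.
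Hence $W(a,b)$ exists, and
\begin{equation}
\label{eqnSupport}
	W(a,b) \neq 0
	\quad \Longleftrightarrow \quad
	a \neq b \ \text{ and } \ D(a,b) = f(a) + g(b).
\end{equation}

The entrywise product of the matrices $K^{i}_\eps$ is a submatrix of their
Kronecker product, so its rank is at most $2^k$. This bound survives scaling
the rows and columns and passing to a limit. Thus $\rank W \leq 2^k = |X|/2$.
By (\ref{eqnSupport}), all the entries $W(a, \pi(a))$ are nonzero. We permute
the columns to bring these entries to the diagonal, and conclude from
Lemma~\ref{lemmaRank} that $W$ has a four-cycle.

Let $a, b$ be the rows and $c, d$ the columns of a four-cycle of $W$. These
four leaves are distinct, since the diagonal of $W$ is zero. By
(\ref{eqnSupport}),
\[
	D(a,c) + D(b,d) - D(a,d) - D(b,c) = 0.
\]
The left side is an integer combination of edge lengths, so every edge has
coefficient zero in it. If some $T_i$ displayed $ac|bd$, an edge of $T_i$
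separating $a, c$ from $b, d$ would have coefficient $-2$. If some $T_i$
displayed $ad|bc$, an edge separating $a, d$ from $b, c$ would have
coefficient $2$. Hence every $T_i$ displays $ab|cd$.
\end{proof}

Solving for $k$, we obtain bounds which differ by at most one.

\begin{corollary}
\label{corInverse}
For $n \geq 4$, the least number of trees on $n$ leaves with no common quartet
is at least $\floor{\lg n}$ and at most $\ceil{\lg (n-1)}$.
\end{corollary}

\section{Larger agreement subtrees}
\label{sectionLarger}

To bound $M_k(m)$ from above, we draw the trees in the plane and align their
leaf orders with Theorem~\ref{theoremES}. This step was used earlier by Atkins
\cite{Atk} for rooted triplets and by Markin \cite{Mar} for two trees. What
remains is a question about sequences. For a real function $\delta$ and a
finite interval $J$ of integers, write $\delta(J) = \max_{y \in J} \delta(y)$.
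Nonempty intervals $J_1, J_2, \ldots$ are {\em consecutive} if each starts
immediately after the previous one ends. We say that $\delta$ has a
{\em valley} at $J_j$ if $\delta(J_{j-1}) > \delta(J_j) < \delta(J_{j+1})$.

\begin{lemma}
\label{lemmaValley}
Let $k \geq 1$, $s \geq 2$, $q = 6ks$ and $N = q^{2q^{s-1}}$. For any
functions $\delta_1, \ldots, \delta_k : [N] \to \mathbb{R}$, there are
consecutive intervals $J_1, \ldots, J_{2s}$ in $[N]$ such that no $\delta_i$
has a valley at any of $J_2, \ldots, J_{2s-1}$.
\end{lemma}

\begin{proof}
Extend each $\delta_i$ to $\mathbb{Z}$ with period $N$. For $2 \leq j \leq s$,
choose $g_j$ uniformly from $[q^{s+1-j}]$, independently. Define lengths by
\[
	\ell_1 = 1, \qquad
	\ell_j = q^{g_j} \ell_{j-1} \quad (2 \leq j \leq s), \qquad
	\ell_{2s+1-j} = \ell_j \quad (1 \leq j \leq s).
\]
Put $g_{s+1} = 0$, so that $\ell_{j+1} = q^{g_{j+1}} \ell_j$ holds for $j = s$
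too. Let $J_1, \ldots, J_{2s}$ be consecutive intervals of these lengths,
starting at an independent uniform point of $[N]$. Modulo $N$, each endpoint
of each interval is uniform and independent of the lengths. Since
$g_2 + \cdots + g_s \leq 2q^{s-1} - q$, the total length is at most
$2s \ell_s \leq N/q$. So the intervals leave $[N]$ with probability at most
$1/q$.

We claim that any function $\delta$ of period $N$ has a valley at a given
$J_j$ with probability at most $3/q$. By reflection, it suffices to treat
$2 \leq j \leq s$. Let $R(y)$ be the least $r \geq 1$ with
$\delta(y + r) > \delta(y)$, and let $R(y) = \infty$ if there is no such $r$.
Suppose that there is a valley at $J_j$. A point $y$ at which $\delta$ is
largest on $J_{j-1}$ has $R(y) > \ell_j$. Every $z \in J_j$ has
$R(z) < \ell_j + \ell_{j+1} \leq 2 \ell_{j+1}$. Hence one of the following
events occurs:
\[
	\text{(a)} \ \ \ell_j < R(J_{j-1}) < 2 \ell_{j+1},
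	\qquad \qquad
	\text{(b)} \ \ R(J_{j-1}) \geq 2 \ell_{j+1} > R(J_j).
\]

For (a), condition on the left endpoint of $J_{j-1}$ modulo $N$ and on all the
exponents other than $g_j$. This fixes $\rho = R(J_{j-1})$ and leaves $g_j$
uniform. The event requires $\rho$ to be finite and
$\rho / (2 q^{g_{j+1}}) < \ell_j < \rho$. This range contains at most
$g_{j+1} + 1 \leq 2 q^{s-j}$ powers of $q$, whereas $\ell_j$ is uniform on
$q^{s+1-j}$ powers of $q$. So (a) has probability at most $2/q$.

For (b), condition on all the lengths and let
$S = \{ y : R(y) \geq 2 \ell_{j+1} \}$. Let $S'$ be the set of those
$y \in S$ for which none of $y + 1, \ldots, y + \ell_j$ lies in $S$. The set
$S'$ has period $N$ and density at most $1/\ell_j$. If (b) occurs, then $S$
meets $J_{j-1}$ and misses $J_j$, so the last point of $S \cap J_{j-1}$ lies
in $S'$. Hence (b) has probability at most $\ell_{j-1} / \ell_j \leq 1/q$.

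This proves the claim. The intervals therefore fail to satisfy the lemma with
probability at most $\big( 1 + 3k(2s-2) \big)/q < 1$.
\end{proof}

The next theorem removes two exponentials from the dependence on $k$ in
(\ref{eqnOldM}).

\begin{theorem}
\label{theoremUpper}
For $k \geq 1$, $s \geq 2$ and $q = 6ks$,
\[
	M_k(2s+1) \leq q^{\,2^k q^{s-1}} + 1.
\]
\end{theorem}

\begin{proof}
With $N$ as in Lemma~\ref{lemmaValley}, the right side is $N^{2^{k-1}} + 1$.
Let $T_1, \ldots, T_k$ be trees on this many leaves. Root each tree by
subdividing an edge, and order its leaves so that every clade is an interval.
By Theorem~\ref{theoremES}, after reversing some of these orders, there are
leaves $y_0, \ldots, y_N$ which are increasing in all of them.

Let $\delta_i(t)$ be the size of the smallest clade of $T_i$ containing
$y_{t-1}$ and $y_t$. For $u < v$, the smallest clade containing $y_u$ and
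$y_v$ contains all of $y_u, \ldots, y_v$, and its two parts separate some
consecutive pair of them. Its size is therefore
$\max_{u < t \leq v} \delta_i(t)$.

Take the intervals given by Lemma~\ref{lemmaValley}, write
$J_j = \{ t_{j-1} + 1, \ldots, t_j \}$, and put $z_j = y_{t_j}$ for
$0 \leq j \leq 2s$. Fix $i$ and let $\eta_j = \delta_i(J_j)$. This is the size
of the smallest clade $C_j$ of $T_i$ containing $z_{j-1}$ and $z_j$. The
clades $C_j$ and $C_{j+1}$ are nested, as both contain $z_j$. They are
different, as $z_j$ lies in the later part of $C_j$ and in the earlier part of
$C_{j+1}$. So $\eta_j \neq \eta_{j+1}$. Since there is no valley, for some
$p \in [2s]$ we have
\[
	\eta_1 < \cdots < \eta_p > \cdots > \eta_{2s}.
\]

Let $0 \leq a < b < c < d \leq 2s$. If $b < p$, the smallest clade containing
$z_a$ and $z_b$ has size $\eta_b < \eta_{b+1}$. It thus misses $z_{b+1}$ and,
being an interval, it misses $z_c$ and $z_d$. If $b \geq p$, the smallest
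clade containing $z_c$ and $z_d$ has size $\eta_{c+1} < \eta_c$, and it
likewise misses $z_a$ and $z_b$. In both cases $T_i$ displays
$z_a z_b | z_c z_d$. As this holds for every $i$, the trees agree on
$\{ z_0, \ldots, z_{2s} \}$.
\end{proof}

Both the factor $2^k$ and a power of $k$ growing with $s$ are necessary in
this exponent. Our construction starts from the signed lexicographic orders
which show that Theorem~\ref{theoremES} is tight (see \cite{Kru, Atk}). We
analyse it through first differing coordinates, as in the stepping-up lemma
\cite{EHR}.

\begin{theorem}
\label{theoremLower}
Let $k \geq 7$, $r \geq 0$ and $w = \floor{(k-2)/(\ceil{\lg k} + 2)}$. Then
\[
	\lg M_k(2r+5) > 2^{k-3} \binom{w}{r}.
\]
\end{theorem}

\begin{proof}
Partition $[k-2]$ into groups $P_1, \ldots, P_w$, each of size at least
$\lg k + 2$. Let $\Sigma$ be the set of vectors in $\{-1, 1\}^{k-2}$ which
take both values on every group. A uniformly random vector is constant on a
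given group with probability at most $1/(2k)$, so $|\Sigma| \geq 2^{k-3}$. Let
$U$ be the set of words in $\{0,1\}^w$ with at most $r$ zeros.

We call the elements of $\Lambda = U \times \Sigma$ {\em levels}. Thus a level
$\lambda$ has a word and a sign vector $\sigma(\lambda)$. Order the levels
lexicographically by their words, breaking ties arbitrarily. For $j \in [w]$,
a {\em $j$-segment} is a maximal set of levels whose words have the same first
$j$ letters. The $j$-segments partition $\Lambda$ into intervals.

The leaf set is $X = \{-1, 1\}^{\Lambda}$, so
$\lg |X| \geq 2^{k-3} \binom{w}{r}$. For distinct $x, y \in X$, let
$\lambda = \lambda(x,y)$ be the first level at which they differ. Define total
orders on $X$ by
\[
	x <_0 y \iff x_\lambda < y_\lambda,
	\qquad
	x <_i y \iff \sigma_i(\lambda) x_\lambda < \sigma_i(\lambda) y_\lambda
	\quad (i \in [k-2]).
\]

We now define $k$ trees on $X$. Let $T_0$ be the caterpillar of $<_0$. Let
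$T_*$ be the tree obtained by splitting $X$ according to the first level, then
the second level, and so on. For $i \in P_j$, we build $T_i$ by processing the
$j$-segments in order. When we reach a segment $S$, the set $X$ has already
been split into parts according to the values on the earlier levels. Each such
part $Y$ is divided into {\em blocks} $Y_1 <_i \cdots <_i Y_v$ by the values
on $S$. We split off $Y_v$, then $Y_{v-1}$, and so on. In this way each set
$Y_1 \cup \cdots \cup Y_u$ becomes a clade of $T_i$.

Suppose that the $k$ trees agree on leaves $z_0 <_0 \cdots <_0 z_{2r+4}$. Then
all of them, like $T_0$, display $z_a z_b | z_c z_d$ whenever $a < b < c < d$.
Put $\lambda_t = \lambda(z_{t-1}, z_t)$. We have
$\lambda_t \neq \lambda_{t+1}$, since $z_t$ has value $1$ at the former level
and $-1$ at the latter. If $\lambda_{t-1} < \lambda_t > \lambda_{t+1}$, then
$T_*$ displays $z_{t-1} z_t | z_{t-2} z_{t+1}$, which is impossible. So the
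sequence $\lambda_1, \ldots, \lambda_{2r+4}$ strictly decreases to its minimum
and then strictly increases. One of these two runs has at least $r+3$ terms.

Reading that run away from the minimum, we obtain leaves
$x^1, \ldots, x^{r+4}$ among the $z_t$ which are monotone in $<_0$, and for
which the levels $\mu_t = \lambda(x^t, x^{t+1})$ strictly increase. In
particular $\lambda(x^t, x^u) = \mu_t$ for all $u > t$. Let $\theta = 1$ if
these leaves increase in $<_0$, and let $\theta = -1$ otherwise. In the order
$<_i$, the leaf $x^t$ precedes all of $x^{t+1}, \ldots, x^{r+4}$ if
$\sigma_i(\mu_t) = \theta$, and follows all of them otherwise.

For $t \in [r+2]$, let $c_t$ be the length of the longest common prefix of the
words of $\mu_t$ and $\mu_{t+1}$. If $c_t < w$, then these words have the
letters $0$ and $1$, respectively, in position $c_t + 1$. We claim that
$c_{t+1} < c_t$ for every $t \in [r+1]$. Recall that every tree displays
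$x^t x^{t+1} | x^{t+2} x^{t+3}$. There are three cases to exclude.

First suppose that $c_{t+1} > c_t$, and put $j = c_{t+1}$. Then $\mu_{t+1}$
and $\mu_{t+2}$ lie in one $j$-segment $S$, while $\mu_t$ lies in an earlier
one. Choose $i \in P_j$ with $\sigma_i(\mu_{t+1}) = \theta$. When the
construction of $T_i$ reaches $S$, the leaves $x^{t+1}, x^{t+2}, x^{t+3}$ lie
in three different blocks of a part $Y$, and $x^t \notin Y$. The leaf
$x^{t+1}$ is the first of the three in $<_i$. So some clade of $T_i$ misses
$x^t$ and contains $x^{t+1}$ and exactly one of $x^{t+2}, x^{t+3}$. This is a
contradiction.

Next suppose that $c_t = c_{t+1} = w$. Then $\mu_t, \mu_{t+1}, \mu_{t+2}$ have
the same word, and hence $\sigma_i(\mu_t) \neq \sigma_i(\mu_{t+1})$ for some
$i$. When the construction of $T_i$ reaches the segment containing these
levels, the leaves $x^t, \ldots, x^{t+3}$ lie in four different blocks of one
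part. Among these four, $x^t$ and $x^{t+1}$ are the two extremes of $<_i$.
Some clade of $T_i$ contains only the first two of the four, again a
contradiction.

Finally, if $c_t = c_{t+1} < w$, then the letter of the word of $\mu_{t+1}$ in
position $c_t + 1$ would be both $1$ and $0$. This proves the claim.

Thus $w \geq c_1 > c_2 > \cdots > c_{r+2}$. For $2 \leq t \leq r+2$, the word
of $\mu_t$ has a zero in position $c_t + 1$, and it shares its first
$c_{t-1} \geq c_t + 1$ letters with the word of $\mu_1$. The word of $\mu_1$
therefore has $r+1$ zeros, contrary to the definition of $U$. So the trees
agree on no $2r+5$ leaves.
\end{proof}

Taking $s = \floor{m/2}$ in Theorem~\ref{theoremUpper} and
$r = \floor{(m-5)/2}$ in Theorem~\ref{theoremLower} gives

\begin{corollary}
\label{corLarger}
For every fixed $m \geq 5$, as $k \to \infty$,
\[
	k + \left( \floor{\frac{m-5}{2}} - o(1) \right) \lg k
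	\; \leq \; \lg\lg M_k(m) \; \leq \;
	k + \left( \floor{\frac{m-2}{2}} + o(1) \right) \lg k.
\]
\end{corollary}

Consequently, the least number of trees on $n$ leaves which agree on no $m$
leaves is $(1 + o(1)) \lg\lg n$ for every fixed $m \geq 5$. By
Corollary~\ref{corInverse}, it is $\lg n + O(1)$ for $m = 4$.

\section{Concluding remarks}

The exact value of $h(k)$ remains open for $k \geq 3$, and for $k = 3$ the
upper bound $14$ of \cite{SY} is better than ours. We suspect that
$h(k) = 2^k + 2$, as is the case for $k \leq 2$ and for caterpillars. The
constant $1/2$ in Lemma~\ref{lemmaRank} cannot be improved. Indeed, the
simplicial boundary matrix between the $t$-subsets and the $(t-1)$-subsets of
$[2t-1]$ satisfies its hypothesis after a permutation of the columns, and its
rank is $t/(2t-1)$ times its order. Removing the factor of two will therefore
require more information about the trees than that lemma uses.

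\begin{thebibliography}{BDWY11}

\bibitem[Atk16]{Atk}
R.~Atkins.
\newblock Betweenness and nonbetweenness.
\newblock arXiv:1602.05798, 2016.

\bibitem[BD86]{BD}
H.-J.~Bandelt and A.~Dress.
\newblock Reconstructing the shape of a tree from observed dissimilarity data.
\newblock {\em Adv. Appl. Math.}, 7:309--343, 1986.

\bibitem[BDWY11]{BDWY}
B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff.
\newblock Rank bounds for design matrices with applications to combinatorial
geometry and locally correctable codes.
\newblock In {\em Proc. STOC}, 2011. arXiv:1009.4375.

\bibitem[CCF$^+$26]{CCF}
B.~Currie, \'E.~Czabarka, M.~Fischer, H.~Simmons, L.~Sz\'ekely, and K.~Wicke.
\newblock On agreement subtrees in multiple phylogenetic trees.
\newblock arXiv:2607.12778, 2026.

\bibitem[DSW14]{DSW}
Z.~Dvir, S.~Saraf, and A.~Wigderson.
\newblock Improved rank bounds for design matrices and a new proof of Kelly's
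theorem.
\newblock {\em Forum Math. Sigma}, 2:e4, 2014.

\bibitem[EHR65]{EHR}
P.~Erd\H{o}s, A.~Hajnal, and R.~Rado.
\newblock Partition relations for cardinal numbers.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.

\bibitem[ES35]{ES}
P.~Erd\H{o}s and G.~Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compositio Math.}, 2:463--470, 1935.

\bibitem[Kru53]{Kru}
J.~B.~Kruskal.
\newblock Monotonic subsequences.
\newblock {\em Proc. Amer. Math. Soc.}, 4:264--274, 1953.

\bibitem[Mar20]{Mar}
A.~Markin.
\newblock On the extremal maximum agreement subtree problem.
\newblock {\em Discrete Appl. Math.}, 285:612--620, 2020.

\bibitem[Sch03]{Sch}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem[SK67]{SK}
R.~Sinkhorn and P.~Knopp.
\newblock Concerning nonnegative matrices and doubly stochastic matrices.
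\newblock {\em Pacific J. Math.}, 21:343--348, 1967.

\bibitem[SS04]{SS}
D.~Speyer and B.~Sturmfels.
\newblock The tropical Grassmannian.
\newblock {\em Adv. Geom.}, 4:389--411, 2004.

\bibitem[SY26]{SY}
S.~Snir and R.~Yuster.
\newblock {\em Discrete Appl. Math.}, pages 160--171, 2026.
\newblock The problem and the bounds on $h(3)$ are quoted as reported in
\cite{CCF}.

\end{thebibliography}

\end{document}
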